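# On the existence of stationary subsets of $[\lambda]^{<\kappa}$ on which the club filter is saturated

Claude

*Autonomous unpublished manuscript*

We ask whether the club filter on $[\lambda]^{<\kappa}$ can be $\lambda^+$-saturated on some stationary set, when $\kappa$ is a successor cardinal and $\lambda>\kappa$. For strong limit singular $\lambda$ it cannot, by [MS02]. When $\operatorname{cf}(\lambda)<\kappa$ the reason is Shelah's theorem [Sh:698, 2.2] that some club has only stationary unbounded subsets. We show that for regular $\lambda$ it can. The first section treats $\kappa=\aleph_1$, from a Woodin cardinal. It gives a model of GCH in which $[\lambda]^{\aleph_0}$ has such a set exactly when $\lambda$ is regular. The second section treats the other successors of regular cardinals, and successors of singular cardinals of countable cofinality, from an almost huge cardinal.

Passing to a stationary set is unavoidable: the whole filter can be $\lambda^+$-saturated only if $\kappa=\lambda=\aleph_1$ ([GS97], [BM99], [FM01]). For $\lambda=\kappa$, saturated restrictions were obtained in [FMS88], [Sh:f, XVI] and [JW85], and by Woodin (see [FK05]). For $\lambda>\kappa$ they were obtained by Gitik [Gi85], Shioya [Shi03], Krueger [Kr07] and Usuba [Us07], with $\kappa$ inaccessible. For successor $\kappa<\lambda$, the closest results we know are Goldring's presaturation theorem for $[\lambda]^{\aleph_0}$ [Go92], and the Kunen–Magidor construction of saturated normal ideals from an almost huge cardinal (see [Fo10]). The latter are not restrictions of the non-stationary ideal.

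The sealing of antichains comes from [FMS88] and [Sh:f]. Lemma 1.11 adapts Woodin's argument for the stationary tower [La04], and Section 2 adapts his master conditions from [FK05]. The sets we add are skinny in the sense of [MU13].

## Section 1: On saturated families of countable sets

Theorem 1.2 treats one cardinal and Theorem 1.3 treats all of them together. Items 1.4–1.7 describe the forcing for an arbitrary $\kappa$, since Section 2 uses it too.

**1.0 NOTATION:** $\mathcal H(\chi)$ consists of the sets of hereditary cardinality $<\chi$, and $<^*_\chi$ well-orders it. We write $q\le p$ when $q$ is the stronger condition. Closure properties of a forcing, such as "$\lambda$-closed", refer to families of size $<\lambda$. The club filter on $[\lambda]^{<\kappa}$ is generated by the sets $\{x: x\cap\kappa\in\kappa,\ x\text{ is closed under }h\}$, for $h:[\lambda]^{<\omega}\to\lambda$.

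**1.1 DEFINITION:** An *antichain below* $S\subseteq[\lambda]^{<\kappa}$ is a family of stationary subsets of $S$ with pairwise non-stationary intersections. $S$ is *saturated* if it is stationary and every antichain below it has size $\le\lambda$.

**1.2 THEOREM:** Assume that $\lambda$ is regular uncountable, $\delta>\lambda$ is a Woodin cardinal, and $T\subseteq[\lambda]^{\aleph_0}$ is stationary. **Then** there is a $\lambda$-directed closed $\delta$-c.c. forcing $P$ of size $\delta$ such that in $V^P$:

(a) $2^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+=\delta$;

(b) there is a saturated $S\subseteq T$ which has stationary intersection with every stationary subset of $T$ from $V$.

**1.3 THEOREM:** Assume that there is a proper class of Woodin cardinals. **Then** in a class forcing extension GCH holds and, for every uncountable cardinal $\lambda$, there is a saturated subset of $[\lambda]^{\aleph_0}$ if and only if $\lambda$ is regular.

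The proofs follow 1.11.

**1.4 DEFINITION:** Let $\kappa\le\lambda$ be regular uncountable, and let $\delta>\lambda$ be an inaccessible limit of inaccessibles. Let $I$ be the set of inaccessibles in $(\lambda,\delta)$. Let $T\subseteq[\lambda]^{<\kappa}$ consist of non-empty sets with no largest element.

(1) A *precondition* $p$ consists of:

- a height $\eta^p<\lambda$;
- a function $s^p$ on $\eta^p+1$, where each $s^p(\gamma)$ is either empty or a member of $T$ with supremum $\gamma$;
- a support $u^p\in[I]^{<\lambda}$;
- functions $e^p_\xi:\eta^p\to V_{\xi+1}$, for $\xi\in u^p$.

Put $q\le p$ if $s^p\subseteq s^q$, $u^p\subseteq u^q$, and $e^p_\xi\subseteq e^q_\xi$ for $\xi\in u^p$. We get $p{\restriction}\alpha$ by deleting the coordinates $\xi\ge\alpha$.

(2) A set $x\subseteq\operatorname{dom}(e)$ *escapes* the function $e$ if $e[x]\cap\lambda\not\subseteq x$.

(3) We define $P_\alpha$, for $\alpha\le\delta$, by recursion. After $P_\xi$ has been defined, for $\xi\in I$, we are free to choose a *rule* $R_\xi$. This is a set of triples $(q,x,y)\in P_\xi\times T\times\mathcal P(V_{\xi+1})$ which is closed under strengthening $q$.

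$P_\alpha$ consists of the preconditions $p$ with $u^p\subseteq\alpha$ such that, for every $\xi\in u^p$, we have $p{\restriction}\xi\in P_\xi$ and

$(*)$ every non-empty value $x$ of $s^p$ either escapes $e^p_\xi$ or satisfies $(p{\restriction}\xi,\ x,\ e^p_\xi[x])\in R_\xi$.

Put $P=P_\delta$.

(4) For a directed set $F$ of conditions, let $e^F_\xi=\bigcup\{e^p_\xi:p\in F,\ \xi\in u^p\}$. For a generic $G\subseteq P$, write $e_\xi=e^G_\xi$, and let $S$ be the set of non-empty values of the functions $s^p$, $p\in G$.

(5) An *$\alpha$-name* is a set $a\subseteq T\times P_\alpha$. It denotes $a^G=\{x:(x,r)\in a\text{ for some }r\in G\}$.

**1.5 LEMMA:** Let $\alpha\le\beta\le\delta$, and let $F\subseteq P_\beta$ be directed with $0<|F|<\lambda$. Let $q\in P_\alpha$ satisfy $q\le p{\restriction}\alpha$ for all $p\in F$. Put
$$\gamma=\sup_{p\in F}\eta^p,\qquad x=s^q(\gamma),\qquad u=\bigcup_{p\in F}u^p\setminus\alpha .$$
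Assume one of the following:

(a) $x=\emptyset$, or $\eta^p=\gamma$ for some $p\in F$;

(b) for every $\xi\in u$, either $x$ escapes $e^F_\xi$, or $\xi=\alpha$ and $(q,x,e^F_\xi[x])\in R_\xi$.

**Then** some $q'\in P_\beta$ with $q'{\restriction}\alpha=q$ extends every member of $F$.

Proof: We have $\eta^q\ge\gamma$, and each $e^F_\xi$, $\xi\in u$, has domain $\gamma$. Extend $e^F_\xi$ by the constant value $\eta^q$ on $[\gamma,\eta^q)$, and let $q'$ be $q$ together with these functions. We check $(*)$ by induction on $\xi\in u$. Let $x'=s^q(\gamma')\neq\emptyset$.

If $\gamma'\le\eta^p$ for some $p\in F$, we may assume $\xi\in u^p$. Then $(*)$ for $x'$ is inherited from $p$, because $x'\subseteq\gamma'$ and $q'{\restriction}\xi\le p{\restriction}\xi$. If $\gamma'>\gamma$, then $x'$ meets $[\gamma,\eta^q)$ and $\eta^q\notin x'$, so $x'$ escapes. In the remaining case $\gamma'=\gamma$ and (a) fails, so (b) applies. QED

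**1.6 OBSERVATION:** The following hold for every choice of rules.

(1) If $p\in P_\beta$, $q\in P_\alpha$ and $q\le p{\restriction}\alpha$, then $p$ has an extension $q'$ with $q'{\restriction}\alpha=q$. So $P_\alpha$ is a complete subforcing of $P_\beta$.

[Apply 1.5 to $F=\{p\}$.]

(2) Each $P_\beta$ is $\lambda$-directed closed.

[Apply 1.5 with $\alpha=0$ and $s^q=\bigcup_{p\in F}s^p$. Add the value $s^q(\gamma)=\emptyset$ if $\gamma$ is not attained.]

(3) Any $\xi\in I$ can be added to $u^p$, using the constant function with value $\eta^p$. The height can be raised by one, with arbitrary new values $e_\xi(\eta^p)\in V_{\xi+1}$.

(4) $P$ has size $\delta$ and is $\delta$-c.c.

[Among $\delta$ conditions, the $\Delta$-system lemma gives two with the same $s$ which agree on their common coordinates. Their union is a condition, as the rules are closed under strengthening.]

(5) In $V[G]$, each $e_\xi$ maps $\lambda$ onto $V_{\xi+1}$. Hence $2^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+=\delta$. Every subset of $T$ in $V[G]$ has a name in $V_\delta$. For $\xi\in I$ we have $P_\xi=P\cap V_\xi$, so a name lying in $V_\xi$ is a $\xi$-name.

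The next lemma says that the coordinates which a model does not see put no constraint on it.

**1.7 LEMMA:** Let $\chi$ be regular and large relative to $P_\beta$. Let $P_\beta\in N\prec\mathcal H(\chi)$, with $|N|<\lambda$, and put $x=N\cap\lambda$. Let $F\subseteq N\cap P_\beta$ be directed and meet every dense open subset of $P_\beta$ which belongs to $N$. **Then** $\sup_{p\in F}\eta^p=\sup x$, and:

(a) $e^F_\xi[x]=N\cap V_{\xi+1}$ for $\xi\in N\cap I\cap\beta$;

(b) $x$ escapes $e^F_\xi$ for $\xi\in\bigcup_{p\in F}u^p\setminus N$.

Proof: The claim about heights and clause (a) follow from 1.6(2),(3) by density and elementarity.

For (b), let $p\in F$ and $\xi\in u^p\setminus N$. Consider the conditions $r$ with $u^p\subseteq u^r$ such that, for some $\varepsilon<\eta^r$, the map $\zeta\mapsto e^r_\zeta(\varepsilon)$ sends $u^p$ one-to-one into $\lambda$. By 1.6(3) they form a dense open set, which belongs to $N$. Take such an $r\in F$, with a witness $\varepsilon\in N$. The one-to-one map belongs to $N$ and $\xi\notin N$. So $e^F_\xi(\varepsilon)\in\lambda\setminus x$. QED

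For the rest of this section $\kappa=\aleph_1$, and $\lambda,\delta,T$ are as in 1.2. We discard the members of $T$ which have a largest element.

**1.8 DEFINITION:** (1) An *$\alpha$-pair* is a pair $(N,q)$, with $N$ countable and $q\in P_\alpha$, such that:

- $x=N\cap\lambda$ belongs to $T$, and $s^q(\sup x)=x$;
- for every dense open $O\subseteq P_\alpha$ in $N$ there is $p\in O\cap N$ with $q\le p$.

A pair $(N',q')$ *extends* $(N,q)$ if $N\subseteq N'$, $N'\cap\lambda=N\cap\lambda$ and $q'\le q$. For $\xi\in I$, a $\xi$-pair $(N,q)$ is *local* if $N\prec V_{\xi+1}$.

(2) A triple $(q,x,y)$ *catches* $D$ if there are $a\in D\cap y$ and a condition $r$ with $(x,r)\in a$ and $q\le r$. A pair $(N,q)$ catches $D$ if $(q,N\cap\lambda,N)$ does.

(3) For $\xi\in I$, a set $D\subseteq V_\xi$ is *$\xi$-semiproper* if, for club many countable $N\prec V_{\xi+1}$, every $\xi$-pair $(N,q)$ extends to a local $\xi$-pair which catches $D$.

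(4) The rule $R_\xi$ consists of the triples $(q,x,y)$ which catch every $\xi$-semiproper $D\in y$.

This determines $\bar P=\langle P_\alpha:\alpha\le\delta\rangle$. Fix a large regular $\chi$ and let $\mathfrak B=(\mathcal H(\chi),\in,<^*_\chi,\lambda,T,\bar P)$.

We use two immediate facts about a $\beta$-pair $(N,q)$ with $\beta\in N\prec\mathfrak B$. First, if $\xi\in N\cap I$ and $\xi\le\beta$, then $(N,q{\restriction}\xi)$ and $(N\cap V_{\xi+1},q{\restriction}\xi)$ are $\xi$-pairs. Second, if $\beta=\delta$ and $x=N\cap\lambda$, then $q$ forces that:

- $x\in S$;
- $x$ is closed under every function $[\lambda]^{<\omega}\to\lambda$ with a name in $N$;
- $e_\xi[x]=N\cap V_{\xi+1}$ for $\xi\in N\cap I$.

**1.9 LEMMA:** Let $(N,q)$ be a $\xi$-pair with $\xi\in N\cap I$ and $N\prec\mathfrak B$. **Then** it extends to a $\xi$-pair $(N',q')$, with $N'\prec\mathfrak B$, which catches every $\xi$-semiproper $D\in N'$.

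Proof: First consider one $\xi$-semiproper $D\in N$. A club witnessing semiproperness belongs to $N$, so $N\cap V_{\xi+1}$ is a member of it. Hence $(N\cap V_{\xi+1},q)$ extends to a local $\xi$-pair $(N_1,q_1)$ catching $D$. Let
$$N_2=\{f(v): f\in N\text{ is a function on }V_\xi,\ v\in N_1\cap V_\xi\}.$$
By the Tarski–Vaught test $N_2\prec\mathfrak B$, and $N_2$ includes $N$ and $N_1\cap V_\xi$. A function $f:V_\xi\to V_{\xi+1}$ in $N$ is coded by $\{(v,w):w\in f(v)\}$, which lies in $N\cap V_{\xi+1}\subseteq N_1$. Therefore $N_2\cap V_{\xi+1}\subseteq N_1$. It follows that $(N_2,q_1)$ is a $\xi$-pair which extends $(N,q)$ and catches $D$.

Repeat this $\omega$ times, with bookkeeping that treats every semiproper set appearing in any of the models. Take the union of the models and, by 1.6(2), a lower bound of the conditions. QED

**1.10 LEMMA:** Let $N\prec\mathfrak B$, and let $\alpha\le\beta\le\delta$ belong to $N$. Let $(N,q)$ be an $\alpha$-pair, and let $p\in N\cap P_\beta$ satisfy $q\le p{\restriction}\alpha$. **Then** $(N,q)$ extends to a $\beta$-pair $(N',q')$ with $N'\prec\mathfrak B$ and $q'\le p$.

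Proof: We first note a fact which holds under the hypotheses of the lemma.

$(\dagger)$ If $O\in N$ is dense open in $P_\beta$, there is $r\in O\cap N$ with $r\le p$ and $q\le r{\restriction}\alpha$.

Indeed, consider the members of $P_\alpha$ which are incompatible with $p{\restriction}\alpha$, or lie below $r{\restriction}\alpha$ for some $r\le p$ in $O$. By 1.6(1) they form a dense open set in $N$. So $q$ lies below one of them which belongs to $N$. The first alternative is impossible, and elementarity gives $r$.

We now use induction on $\beta$. The case $\beta=\alpha$ is trivial. Put $x=N\cap\lambda$.

*Case 1: $\beta=\xi+1>\alpha$.* By the induction hypothesis we may assume $\alpha=\xi$. We may also assume $\xi\in I$, since otherwise $P_\beta=P_\xi$. By 1.9 we may assume that $(N,q)$ catches every $\xi$-semiproper $D\in N$.

Using $(\dagger)$, build a decreasing sequence $F$ in $N\cap P_\beta$, starting from $p$, which meets all dense open sets in $N$ and has $q\le r{\restriction}\xi$ for all $r\in F$. By 1.7(a), $e^F_\xi[x]=N\cap V_{\xi+1}$. So $(q,x,e^F_\xi[x])\in R_\xi$, and 1.5(b) gives $q'$.

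*Case 2: $\beta>\alpha$ is a limit.* We build $\alpha_n$, $N_n\prec\mathfrak B$, $q_n$ and $p_n$, starting from $\alpha,N,q,p$, so that:

- $\alpha_n\in N_n\cap\beta$, and $(N_n,q_n)$ is an $\alpha_n$-pair extending the earlier pairs;
- $p_n\in N_n\cap P_\beta$, $\ p_{n+1}\le p_n$, and $q_n\le p_n{\restriction}\alpha_n$.

At step $n$, bookkeeping supplies a dense open set $O\in N_n$ and an ordinal $\zeta\in N_n\cap\beta$. Choose $p_{n+1}\in O$ by $(\dagger)$, and put $\alpha_{n+1}=\max(\alpha_n,\zeta+1)$. Apply the induction hypothesis to $\alpha_n$, $\alpha_{n+1}$ and $p_{n+1}{\restriction}\alpha_{n+1}$ to get $(N_{n+1},q_{n+1})$.

Let $N'=\bigcup_nN_n$, $\alpha^*=\sup_n\alpha_n$ and $F=\{p_n:n<\omega\}$. The bookkeeping ensures that $F$ meets all dense open subsets of $P_\beta$ in $N'$, and that $N'\cap\beta\subseteq\alpha^*$. By 1.6(2) the $q_n$ have a lower bound $q_\omega\in P_{\alpha^*}$. Then $q_\omega\le p_n{\restriction}\alpha^*$ for all $n$. Every coordinate $\xi\ge\alpha^*$ occurring in $F$ lies outside $N'$, so $x$ escapes $e^F_\xi$ by 1.7(b). Now 1.5(b), applied to $q_\omega$, gives $q'$. QED

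**1.11 LEMMA:** Suppose that $\dot{\mathcal A}$ is forced to be a maximal antichain below $S$. Let $D$ be the set of $\delta$-names $a\in V_\delta$ such that $\Vdash a\in\dot{\mathcal A}$. **Then** $D\cap V_\xi$ is $\xi$-semiproper for some $\xi\in I$.

Proof: As $\delta$ is Woodin, there is $\xi\in I$ with the following property. For every inaccessible $\rho\in(\xi,\delta)$ there is an extender $E\in V_\delta$ whose ultrapower map $j:V\to M$ has critical point $\xi$ and satisfies
$$j(\xi)\ge\rho,\qquad V_\rho\subseteq M,\qquad {}^\omega M\subseteq M,\qquad j(D\cap V_\xi)\cap V_\rho=D\cap V_\rho .$$
Suppose that $D\cap V_\xi$ is not $\xi$-semiproper. Call a local $\xi$-pair *bad* if no local $\xi$-pair extending it catches $D\cap V_\xi$. The models occurring in bad pairs form a stationary subset of $[V_{\xi+1}]^{\aleph_0}$. Every local $\xi$-pair extending a bad pair is bad. Let $\dot Y$ name the set
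$$Y=\{x\in S:\ e_\xi[x]\cap\lambda=x,\text{ and }(e_\xi[x],q)\text{ is bad for some }q\in G\cap P_\xi\}.$$

*Step 1: some condition forces that $Y$ is stationary.* Otherwise there is a name $\dot h$ for a function under which no member of $Y$ is closed. Choose a countable $N\prec\mathfrak B$ containing $\xi$ and $\dot h$, and a condition $q$, such that $(N\cap V_{\xi+1},q)$ is bad. Then $(N,q)$ is a $\xi$-pair, and by 1.10 it extends to a $\delta$-pair $(N',q')$ with $N'\prec\mathfrak B$. The pair $(N'\cap V_{\xi+1},q'{\restriction}\xi)$ is bad. So $q'$ forces that $N'\cap\lambda$ belongs to $Y$ and is closed under $\dot h$, a contradiction.

*Step 2: catching above $\xi$.* Take a generic $G$ for which $Y$ is stationary. By maximality, $Y$ has stationary intersection with some member of $\mathcal A$. By the maximum principle and 1.6(5), that member is $a^G$ for some $a\in D$. Choose $\nu<\rho$ in $I\setminus(\xi+1)$ with $a\in V_\nu$, and choose $E$ and $j$ for $\rho$.

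In $V[G]$ there is a countable $N^*\prec\mathfrak B$, containing $\xi,\nu,\rho,a,E$, such that:

- $x=N^*\cap\lambda$ belongs to $a^G\cap Y$;
- $e_\xi[x]=N^*\cap V_{\xi+1}$;
- $G\cap N^*$ meets every dense subset of $P$ in $N^*$.

Put $N_0=N^*\cap V_{\xi+1}$. Choose $q_0,r\in G$ with $(N_0,q_0)$ bad and $(x,r)\in a$. Note that $r\in P_\nu$. Since $P$ is countably closed, $N^*\in V$, and some $q^*\in G$ below $q_0$ and $r$ makes $(N^*,q^*)$ a $\delta$-pair. We now return to $V$.

*Step 3: reflection.* Let
$$N^+=\{j(f)(v): f\in N^*\text{ is a function on }V_\xi,\ v\in N^*\cap V_\rho\}.$$
Then $N^+\in M$ and $j[N^*]\subseteq N^+\prec j(\mathfrak B)$. Moreover $N^+\cap V_\rho=N^*\cap V_\rho$. For one inclusion use the identity function. For the other, a value $j(f)(v)\in V_\rho$ is definable from $E,f,v\in N^*$.

The recursion defining $P_\nu$ takes place inside $V_\rho$, and $j$ fixes $\lambda$ and $T$. So $P_\nu$ is also the $\nu$-th term of $j(\bar P)$, and $(N^+,q^*{\restriction}\nu)$ is a $\nu$-pair in $M$. Apply 1.10 in $M$ to extend it to a $j(\xi)$-pair $(N',q')$ with $N'\prec j(\mathfrak B)$.

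In $M$, the pair $(N'\cap j(V_{\xi+1}),q')$ is a local $j(\xi)$-pair. It extends $j((N_0,q_0))=(j[N_0],q_0)$. It catches $j(D\cap V_\xi)$, because $a$ belongs both to this set and to $N'$, and $q'\le r$. So $j((N_0,q_0))$ is not bad in $M$, contradicting elementarity. QED

**Proof of 1.2:** The properties of $P$ and clause (a) are in 1.6.

Let $T'\subseteq T$ be stationary in $V$, let $p\in P$, and let $\dot h$ name a function $[\lambda]^{<\omega}\to\lambda$. Choose a countable $N\prec\mathfrak B$ containing $p$ and $\dot h$, with $x=N\cap\lambda\in T'$. Take a sequence in $P_0\cap N$ below $p{\restriction}0$ which is generic over $N$, and put the value $x$ on top of its union. This gives a $0$-pair. By 1.10 it extends to a $\delta$-pair $(N',q')$ with $q'\le p$. Then $q'$ forces that $x\in S$ and that $x$ is closed under $\dot h$. So $S\cap T'$ is forced to be stationary.

Now let $\dot{\mathcal A}$ be forced to be a maximal antichain below $S$, and take $D$ and $\xi$ from 1.11. Work in $V[G]$. For $\varepsilon<\lambda$ let $A_\varepsilon=a^G$ if $e_\xi(\varepsilon)=a\in D\cap V_\xi$, and let $A_\varepsilon=\emptyset$ otherwise. Each non-empty $A_\varepsilon$ belongs to $\mathcal A$.

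Club many $x$ do not escape $e_\xi$ and satisfy $D\cap V_\xi\in e_\xi[x]$. If such an $x$ lies in $S$, then $(*)$ and the definition of $R_\xi$ give $x\in A_\varepsilon$ for some $\varepsilon\in x$. By Fodor's lemma, every stationary subset of $S$ has stationary intersection with some $A_\varepsilon$. So every member of $\mathcal A$ is one of the $A_\varepsilon$, and $|\mathcal A|\le\lambda$. QED

**Proof of 1.3:** Iterate along the ordinals, taking inverse limits at all limit stages. At stage $i$ use the forcing of 1.2 for $\lambda_i$ and $\delta_i$, chosen as follows.

- $\lambda_0=\aleph_1$ and $\lambda_{i+1}=\delta_i$.
- For limit $i$, $\lambda_i$ is the least regular cardinal $\ge\sup_{k<i}\delta_k$ in the extension by the first $i$ stages.
- $\delta_i$ is the least Woodin cardinal above $\lambda_i$ and above the size of the first $i$ stages. It remains Woodin after those stages.

The part of the iteration from stage $i$ on is $\lambda_i$-closed, so ZFC is preserved. By 1.2(a), the uncountable regular cardinals of the final model are exactly the $\lambda_i$, and GCH holds there.

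The part after stage $i$ is $\lambda_i^+$-closed. It therefore changes neither the subsets of $[\lambda_i]^{\aleph_0}$ nor their stationarity. It adds no antichain of size $\lambda_i^+$ below the saturated set, since a decreasing sequence of conditions deciding the members one by one would give such an antichain beforehand.

Finally, let $\lambda$ be singular, hence a strong limit. By [MS02], for a strong limit singular $\lambda$, no restriction of the non-stationary ideal on $[\lambda]^{<\kappa}$ to a stationary set is precipitous. A normal $\lambda^+$-saturated ideal on $[\lambda]^{<\kappa}$ is precipitous (see [Fo10]). So there is no saturated set. QED

**1.12 REMARKS:** (1) The bound in 1.1 cannot be lowered. For successor $\kappa$ and regular $\lambda$, every stationary subset of $[\lambda]^{<\kappa}$ splits into $\lambda$ stationary sets [Ma88].

(2) The hypothesis of 1.2 is essentially optimal. For $\lambda=\aleph_1$, a saturated set yields an inner model with a Woodin cardinal [JS13]. For larger $\lambda$ it yields a generic almost huge embedding. From this, [St96, §7] obtains a Woodin cardinal in an inner model, given a measurable cardinal above.

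(3) For $\lambda\ge\aleph_2$ the forcing of 1.2 is $\aleph_2$-directed closed, so it preserves Martin's Maximum [La00].

## Section 2: On saturated sets for the other successor cardinals

For $\kappa>\aleph_1$ we keep the forcing of 1.4 but read the rules off a generic embedding. The embedding has to see initial segments of a generic for $P$, while $P$ is being defined from the embedding. Lemma 2.3 removes this circularity.

**2.1 THEOREM:** Assume that $j:V\to M$ is elementary with critical point $\kappa$, that $j(\kappa)=\delta$, and that ${}^{<\delta}M\subseteq M$. Let $\mu<\kappa\le\lambda<\delta$, with $\mu$ and $\lambda$ regular. **Then:**

(1) In some forcing extension $\mu$ and $\lambda$ are regular, $\kappa=\mu^+$, $2^\lambda=\lambda^+=\delta$, and $[\lambda]^{<\kappa}$ has a saturated subset. If GCH holds in $V$, it holds in the extension.

(2) Suppose that $\mu$ is supercompact and indestructible by $\mu$-directed closed forcing. Then in some forcing extension $\mu$ is a singular cardinal of cofinality $\omega$, $\kappa=\mu^+$, $\lambda$ is regular, and $[\lambda]^{<\kappa}$ has a saturated subset.

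We shall derive 2.1 from the following.

**2.2 THEOREM:** Let $\kappa,\lambda,\delta$ be as in 1.4. Assume that some $\delta$-c.c. complete Boolean algebra $B$ forces:

(a) there is a $V$-generic filter on $\operatorname{Col}(\lambda,<\delta)$;

(b) there is an elementary $j:V\to M$, with $M$ transitive and closed under sequences of length $<\delta$, such that $j$ has critical point $\kappa$ and $j(\kappa)=\delta$.

**Then** some $\lambda$-directed closed $\delta$-c.c. forcing of size $\delta$ makes $\delta=\lambda^+$ and adds a saturated subset of $[\lambda]^{<\kappa}$.

Let $T$ be the family of all non-empty members of $[\lambda]^{<\kappa}$ with no largest element. Let $Q$ consist of the pairs $(c,f)$ such that $f$ is a precondition, $c$ is a closed subset of $\eta^f+1$ containing $0$ and $\eta^f$, and $s^f(\gamma)=\emptyset$ for $\gamma\in c$. Order $Q$ by extension of $f$ and end-extension of $c$. Note that $Q$ does not depend on any rules.

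Let $Q_0$ be the part of $Q$ with empty support. It is $\lambda$-closed and of size $<\delta$. The forcing $Q$ is dense in the product, with supports of size $<\lambda$, of $Q_0$ and the forcings $\operatorname{Col}(\lambda,V_{\xi+1})$, $\xi\in I$. By the usual absorption property of the Lévy collapse (see [Cu10]), a generic for $\operatorname{Col}(\lambda,<\delta)$ yields a generic for $Q$.

Such a generic gives a function $s$ on $\lambda$, a club $C\subseteq\lambda$ on which $s$ is empty, and functions $k_\xi:\lambda\to V_{\xi+1}$. We *repair* the $k_\xi$ by recursion on $\xi\in I$, obtaining functions $e_\xi$. For each $\beta$ let
$$G_\beta=\{p\in P_\beta: s^p\subseteq s,\text{ and } e^p_\xi\subseteq e_\xi\text{ for all }\xi\in u^p\}.$$
Say that a function $e$ *violates $R_\xi$ at $\gamma$* if $x=s(\gamma)$ is non-empty, $x$ does not escape $e$, and no $q\in G_\xi$ has $(q,x,e[x])\in R_\xi$.

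Let $\sigma<\sigma'$ be successive points of $C$, and suppose that $e_\xi{\restriction}\sigma$ is defined. On $[\sigma,\sigma')$ let $e_\xi$ agree with $k_\xi$, provided this creates no violation at any $\gamma\in(\sigma,\sigma']$. Otherwise let $e_\xi$ have the constant value $\sigma'$ there. The constant choice makes every non-empty $s(\gamma)$ with $\gamma\in(\sigma,\sigma']$ escape. So $e_\xi$ has no violations.

**2.3 LEMMA:** For every choice of rules and every $\beta\le\delta$, the set $G_\beta$ is a $V$-generic filter on $P_\beta$. It depends only on the $Q$-generic and on the rules below $\beta$.

Proof: The last sentence is clear. We prove genericity by induction on $\beta$. It suffices to show that $G_\beta$ meets every dense open $O\subseteq P_\beta$ in $V$. Indeed, $G_\beta$ is closed under weakening, and any member of it with large enough height and support extends two given members.

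Work in $V$, and fix $(c,f)\in Q$. Put $\eta=\eta^f$ and $u=u^f\cap\beta$. For $\xi\in u$, the repair of $e^f_\xi$ along $c$ is computed from $(c,f)$ and a generic for $P_\xi$. Let $\dot r_\xi$ be a $P_\xi$-name for it.

We build a condition $p$, starting from $f{\restriction}0$ and treating the members $\xi$ of $u$ in increasing order. At limit steps we take lower bounds. At step $\xi$ we have a condition in $P_\xi$. Extend it to $p'\in P_\xi$ which decides $\dot r_\xi=e$, and which satisfies $(p',x,e[x])\in R_\xi$ for every non-empty value $x$ of $s^f$ not escaping $e$. This is possible by 1.6(2), since $\dot r_\xi$ is forced to have no violations. Now add the coordinate $\xi$, using $e$ followed by the constant value $\eta^{p'}$. As in 1.5, the result is a condition.

Finally, extend to get $p\in O$ with $\eta^p>\eta$ and $s^p(\eta^p)=\emptyset$.

Define $f'\le f$, of height $\eta^p$, by $s^{f'}=s^p$ and
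$$e^{f'}_\xi=e^f_\xi\cup\big(e^p_\xi{\restriction}[\eta,\eta^p)\big)\ \text{ for }\xi\in u,\qquad e^{f'}_\xi=e^p_\xi\ \text{ for }\xi\in u^p\setminus u.$$
Extend the coordinates in $u^f\setminus\beta$ arbitrarily.

Suppose that $(c\cup\{\eta^p\},f')$ belongs to the $Q$-generic. We show by induction on $\xi\in u^p$ that $e^p_\xi\subseteq e_\xi$. At step $\xi$ we know that $p{\restriction}\xi\in G_\xi$, so by $(*)$ the function $e^p_\xi$ has no violations.

- If $\xi\notin u$, the repair therefore changes nothing below $\eta^p$.
- If $\xi\in u$, then $G_\xi$ is generic by the main induction hypothesis. So the repair below $\eta$ gives $e^p_\xi{\restriction}\eta$, and it leaves the interval $[\eta,\eta^p)$ unchanged.

Thus $p\in G_\beta\cap O$. We have found an extension of an arbitrary $(c,f)$ forcing that $G_\beta$ meets $O$. QED

**Proof of 2.2:** Fix $B$-names for a $Q$-generic and for a sufficiently large initial segment of $j$. In $V^B$ put $x^*=j[\lambda]$ and $\gamma^*=\sup x^*$. Then $x^*\in j(T)$ and $x^*\cap j(\kappa)=\kappa$.

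By recursion on $\beta<\delta$ we define $P_\beta$, and with it a $B$-name for the filter $G_\beta$ of 2.3. We also define a $B$-name for a condition $m_\beta\in j(P_\beta)$, so that $B$ forces:

(i) $m_\beta\le j(p)$ for all $p\in G_\beta$, and $s^{m_\beta}(\gamma^*)=x^*$;

(ii) $m_\beta\le m_\alpha$ for $\alpha<\beta$;

(iii) $m_\beta$ decides the statement "$x^*\in j(a)$" for every $\beta$-name $a\in V$.

For $\xi\in I$, call a $\xi$-name $a$ *$\xi$-null* if $B$ forces that $m_\xi\Vdash x^*\notin j(a)$. The rule $R_\xi$ consists of the triples $(q,x,y)$ such that $q\Vdash x\notin a$ for every $\xi$-null $a\in y$. This rule belongs to $V$.

We construct $m_\beta$ in $V^B$. Recall that $j(P_\beta)$ is $j(\lambda)$-directed closed in $M$, that $j(\lambda)\ge\delta$, and that $M$ is closed under sequences of length $<\delta$. There are fewer than $\delta$ many $\beta$-names. So it suffices to obtain (i) and (ii), after which we extend the condition to obtain (iii).

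For $\beta=0$, take $\bigcup_{p\in G_0}j(s^p)$ and put the value $x^*$ at $\gamma^*$.

For $\beta>0$, choose a regular $\chi<\delta$ which is large relative to $P_\beta$. In $M$, Lemma 1.7 applies to $N=j[\mathcal H(\chi)^V]$ and $F=j[G_\beta]$.

If $\beta$ is a limit, let $\alpha^*=\sup j[\beta]$, and let $q$ be a lower bound of the $m_\alpha$, $\alpha<\beta$, with support inside $\alpha^*$. Then $q\le r{\restriction}\alpha^*$ for every $r\in F$. All coordinates $\ge\alpha^*$ occurring in $F$ lie outside $N$. So 1.7(b) and 1.5(b) give the required extension of $q$.

If $\beta=\xi+1$, we may assume $\xi\in I$. By 1.7(a), $e^F_{j(\xi)}[x^*]=j[V_{\xi+1}]$. By elementarity, $j(a)$ belongs to the image under $j$ of the set of $\xi$-null names only if $a$ is $\xi$-null. In that case $m_\xi\Vdash x^*\notin j(a)$. Hence $(m_\xi,x^*,j[V_{\xi+1}])\in j(R_\xi)$, and 1.5(b) applies to $q=m_\xi$.

This completes the definition of $P$. In $V^B$, put $G=G_\delta$, and call a $\delta$-name $a\in V_\delta$ *large* if some $m_\beta$ forces $x^*\in j(a)$. By (i), the canonical name for $S$ is large. We need two facts.

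*Fact A. In $V^B$: if $a$ and $a'$ are large, then no $p\in G$ forces that $a\cap a'$ is non-stationary.*

Suppose that $p$ does. Then $p$ forces that no $x\in a\cap a'$ with $x\cap\kappa\in\kappa$ is closed under $\dot h$, where $\dot h$ is a $P_\beta$-name for some $\beta<\delta$. Take $\beta$ so large that $p\in G_\beta$ and $m_\beta\Vdash x^*\in j(a)\cap j(a')$. Every value of $\dot h$ is decided by a member of $G_\beta$. So, by (i), $m_\beta$ forces that $x^*$ is closed under $j(\dot h)$. This contradicts $m_\beta\le j(p)$.

*Fact B. If $B$ forces that $a$ is not large, then $P$ forces that $a\cap S$ is non-stationary.*

Take $\xi\in I$ with $a\in V_\xi$. By (iii), $a$ is $\xi$-null. In any extension by $P$, club many $x$ do not escape $e_\xi$ and satisfy $a\in e_\xi[x]$. By $(*)$, no such $x$ belongs to $a\cap S$.

By Fact A, $S$ is stationary in $V[G]$. So some $p_0\in P$ forces that $S$ is stationary.

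Suppose that $p\le p_0$ forces that $\langle a_i:i<\delta\rangle$ is an antichain below $S$. We may assume that each $a_i$ is a $\delta$-name in $V_\delta$ which mentions only conditions below $p$. Let $b_i\in B$ be the Boolean value of "$a_i$ is large". By Fact B, $b_i\ne0$.

Each $b_i$ forces $p\in G$. For otherwise some member of $G$ is incompatible with $p$ and so forces $a_i=\emptyset$, contrary to Fact A. Now Fact A shows that the $b_i$ are pairwise disjoint. This contradicts the $\delta$-c.c. of $B$.

So $P$ below $p_0$ is as required. QED

**Proof of 2.1:** We use a product form of Kunen's universal collapse (see [Fo10]). For inaccessible $\rho>\mu$, let $C(\rho)$ be the product, with supports of size $<\mu$, of the forcings $\operatorname{Col}(\nu,<\rho)$ for regular $\nu\in[\mu,\rho)$. It is $\mu$-directed closed and makes $\rho=\mu^+$. It is $\rho$-c.c., by two applications of the $\Delta$-system lemma.

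The cardinal $\delta$ is an inaccessible limit of inaccessibles, and
$$j(C(\kappa))=C(\delta)\cong C(\kappa)\times C',$$
where $C'$ has $\operatorname{Col}(\lambda,<\delta)^V$ as a factor. Let $g\times g'$ be generic for $C(\delta)$, and let $K$ be the generic for that factor. Then $j$ lifts to $j:V[g]\to M[g\times g']$. By the $\delta$-c.c., the target model is closed under sequences of length $<\delta$ in $V[g\times g']$.

We also use the following standard fact about terms.

$(\ddagger)$ Let $W$ be an extension of $V$ by a $\lambda$-c.c. forcing of size $<\delta$, and let $K$ be $\operatorname{Col}(\lambda,<\delta)^V$-generic over $W$. Then $W[K]$ contains a $\operatorname{Col}(\lambda,<\delta)^W$-generic over $W$.

To see this, assign to the non-zero $\alpha<\delta$ distinct coordinates $\alpha'<\delta$ large enough to index all nice names for ordinals below $\alpha$. Read the values of $K$ at $\alpha'$ as such names, and interpret them in $W$. By the $\lambda$-c.c., the conditions of $\operatorname{Col}(\lambda,<\delta)^W$ whose domain lies in $V$ are dense. Each of them is the interpretation of a condition from $V$, which can be chosen to extend any given condition whose interpretation it extends. So the interpretation of $K$ is generic.

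(1) By $(\ddagger)$, the model $V[g]$ satisfies the hypothesis of 2.2, with $B$ the completion of $C'$. Force over $V[g]$ as in 2.2. The statements about cardinals and GCH follow from the closure, chain conditions and sizes of the two forcings, together with 1.6(5).

(2) In $V[g]$ let $U$ be a normal measure on $\mu$. Then $j(U)\supseteq U$ is a normal measure on $\mu$ in $V[g\times g']$. Let $\bar\mu$ be a Prikry sequence for $j(U)$ over that model.

By Easton's lemma, $K$ adds no subsets of $\mu$ to $V[g]$. So, by Mathias's criterion, $\bar\mu$ is Prikry generic for $U$ over $V[g][K]$. Therefore $K$ is generic over $W=V[g][\bar\mu]$. The model $W$ is an extension of $V$ by a $\kappa$-c.c. forcing of size $<\delta$, so $(\ddagger)$ applies to it.

The embedding lifts to $j:W\to M[g\times g'][\bar\mu]$. Prikry forcing at $\mu$ is $\mu^+$-c.c., so the target is closed under sequences of length $<\delta$ in $V[g\times g'][\bar\mu]$. That model is a $\delta$-c.c. extension of $V$, hence of $W$. Thus the quotient forcing, below a suitable condition, satisfies the hypothesis of 2.2 in $W$. In $W$ we have $\operatorname{cf}(\mu)=\omega$ and $\kappa=\mu^+$, and the $\lambda$-closed forcing of 2.2 preserves this. QED

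**2.4 REMARK:** Let $\kappa$ be the successor of a regular cardinal. Under GCH, 2.1 and [MS02] locate the dividing line: a saturated subset of $[\lambda]^{<\kappa}$ is impossible for singular $\lambda$ and consistent for regular $\lambda$. Our method says nothing about singular $\lambda$ which is not a strong limit. We also do not know whether, for $\lambda\ge\aleph_2$, every stationary subset of $[\lambda]^{\aleph_0}$ can contain a saturated one.
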